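\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\p{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\Rc{\mathcal{R}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Sc{\mathcal{S}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Nc{\mathcal{N}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Optimal posterior contraction when the prior\\ does not know the model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a posterior distribution can contract when the prior cannot be fitted to the experiment. In Gaussian linear models with Kullback--Leibler loss, we ask that a prior remain valid after one more linear observation, which raises the minimax risk by at most one. For every compact symmetric convex class, we characterize the best achievable rate up to universal constants, by an analogue of Le Cam's equation in which convex hulls replace coverings. This rate is at least the local Gaussian complexity that controls least squares, and it can exceed the minimax rate by a power of the sample size. A single sieve prior attains that complexity, up to one logarithm, in every experiment and on every orthosymmetric class. We deduce that a class admits a prior which is minimax in all linear experiments if and only if it is finite dimensional. On Sobolev and H\"older balls of smoothness $\beta$, the best prior loses a factor $n^{1/(4\beta+1)}$, up to a logarithm.
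\end{abstract}

\section{Introduction}

Since the work of \citet{GGV} and \citet{SW}, rates of contraction of posterior distributions have mostly been derived from two conditions: an entropy bound, and a lower bound on the prior mass near the truth. The entropy bound is the one that governs minimax rates \citep{LeCam,Birge}, and priors can be designed to meet the mass condition. This has supported the view that Bayesian procedures are rate optimal for losses close to the Kullback--Leibler divergence, even on classes so large that least squares is not \citep{BM}.

Sieve priors, which draw a finite-dimensional submodel and then a parameter in it \citep{Zhao}, are a leading example. \citet{AGR} proved that they adapt to smoothness in density, regression, autoregression and white noise models, with the aim of a theory tied to no particular model. The failure they found concerns the pointwise loss, and \citet{HRS} later obtained adaptation in supremum norm with other priors. A more basic question remains. A prior describes the parameter, not the way it is measured. Can one prior be minimax in whichever model it is used, at least for the Kullback--Leibler loss of that model? If not, what is the best rate, and which prior attains it?

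We answer these questions for Gaussian linear experiments
\begin{equation}\label{eq:model}
Y=A\theta_0+g,\qquad g\sim\Nc(0,I_N),\qquad \theta_0\in\R^{\mathbb N}.
\end{equation}
They include fixed design regression, linear inverse problems and the white noise model truncated at any level. The sample size is absorbed in the matrix $A$. The loss is $|A(\theta-\theta_0)|^2$, which is twice the Kullback--Leibler divergence. The posterior risk of a prior $\Pi$ and the minimax risk of a class $K$ are
\[
\Rc(\Pi,A,\theta_0)=\E_{\theta_0}\int|A(\theta-\theta_0)|^2\,d\Pi(\theta\mid Y),
\qquad
R(A,K)=\inf_{\hat u}\sup_{\theta_0\in K}\E_{\theta_0}|\hat u-A\theta_0|^2 .
\]

A small change of experiment already reveals the answer. Let $A_t$ be $A$ with one more row $t$, so that we also observe $Z=\ip{t}{\theta_0}+\xi$, with an independent $\xi\sim\Nc(0,1)$. Estimating $\ip{t}{\theta_0}$ by $Z$ shows that
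\begin{equation}\label{eq:plusone}
R(A_t,K)\le R(A,K)+1\qquad\text{for every }t .
\end{equation}
The Bayesian counterpart is the \emph{stable risk}
\[
B(A,K)=\inf_{\Pi}\ \sup_t\ \sup_{\theta_0\in K}\Rc(\Pi,A_t,\theta_0).
\]
Here the prior may depend on $A$ and $K$ in any way, but not on $t$.

The objective of this paper is to compute $B(A,K)$ and to find a prior that achieves it. Theorem~\ref{thm:exact} identifies it up to universal constants. Theorem~\ref{thm:lower} shows that it is at least of the order of the local Gaussian complexity of $AK$, the usual upper bound for least squares. Theorem~\ref{thm:sieve} gives one sieve prior, which depends on neither $A$ nor $K$, and which attains this complexity up to a logarithm on orthosymmetric classes. Theorem~\ref{thm:price} then expresses the price of not knowing the model through a classical invariant of $K$.

Earlier negative results are of two kinds. Some concern a given family of priors, such as Gaussian priors \citep{Castillo,AW}. Others concern losses far from the Kullback--Leibler divergence. In particular, \citet{RR}, \citet{RBGK} and \citet{Ritov} exhibit functionals that are badly estimated when the prior ignores the design or the functional. From that line of work we take the idea of correlating the truth with a feature of the experiment that the prior cannot see. Similar arguments limit PAC-Bayes and information-theoretic generalization bounds \citep{LM,Livni}. Our lower bounds concern the posterior itself, for all priors and for the Kullback--Leibler loss, and they come with matching upper bounds. We know of no earlier result of this type. They give a reason for priors built from the design, such as that of \citet{WI}.

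On the positive side, sparse priors satisfy oracle inequalities for prediction with arbitrary designs \citep{DT,RT,CSV,GVZ}. These bounds are expressed through sparse approximation or $\ell^1$ norms, and are compared with worst-case or well-conditioned designs. What Theorem~\ref{thm:sieve} adds is a bound by the Gaussian complexity of the actual experiment, so that it can be compared with every other prior in that experiment.

Section~\ref{sec:general} contains the general results and three regression examples. Section~\ref{sec:wn} treats smoothness classes and the white noise model. The longer proofs are in the Appendix.

\subsection*{Notations}

We write $|\cdot|$ for the Euclidean norm, $\|A\|$ for the operator norm and $\#S$ for the cardinality of $S$. We identify $\R^d$ with the sequences that vanish after index $d$, write $e_j$ for the unit vectors, and write $B_p^d$ for the unit $\ell^p$ ball of $\R^d$. For $h\in\R^d$, set $\square_h=\{\theta:|\theta_j|\le|h_j|\text{ for all }j\}$. Priors are Borel probability measures on $\R^{\mathbb N}$. The risk of the posterior mean is
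\[
\Mc(\Pi,A,\theta_0)=\E_{\theta_0}\Big|\int A(\theta-\theta_0)\,d\Pi(\theta\mid Y)\Big|^2 .
\]
The local Gaussian complexity of a compact symmetric convex set $U\subset\R^N$ is
\[
W(U)=\E\sup_{u\in U}\Big\{\ip gu-\tfrac12|u|^2\Big\}.
\]
The letters $c$ and $C$ denote positive constants, which are universal unless stated otherwise. We write $a\asymp b$ for $cb\le a\le Cb$.

\section{General case}\label{sec:general}

\subsection{Assumptions}

Conditions $\boldsymbol{A_1}$ and $\boldsymbol{A_2}$ are in force throughout. The others are used only where they are named.

\medskip\noindent$\boldsymbol{A_1}$ \textbf{On the experiment.} The matrix $A$ has finitely many rows. These rows, and the additional row $t$, are finitely supported sequences.

\medskip\noindent$\boldsymbol{A_2}$ \textbf{On the class.} The set $K\subset\R^{\mathbb N}$ is convex, compact for the product topology, and satisfies $K=-K$.

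\medskip\noindent$\boldsymbol{A_3}(r)$ \textbf{Enclosure at radius $r$.} Set $h_r(t)=\max\{\ip t\theta:\theta\in K,\ |A\theta|\le r\}$. There is a probability measure $\mu$ carried by $\{\theta:|A\theta|\le4r\}$ such that
\[
\mu\big(\theta:|\ip t\theta|\ge h_r(t)\big)\ge e^{-r^2}\qquad\text{for every }t .
\]
We put $V(A,K)=\inf\{r^2: r\ge1\text{ and }\boldsymbol{A_3}(r)\text{ holds}\}$.

\medskip\noindent$\boldsymbol{A_4}$ \textbf{Orthosymmetry.} The class $K$ is invariant under all changes of signs of the coordinates.

\medskip\noindent$\boldsymbol{A_5}$ \textbf{The sieve prior $\Pi^*$.} Draw a finite set $S\subset\mathbb N=\{1,2,\dots\}$ with probability
\[
\pi(S)\propto\prod_{j\in S}(j+1)^{-4}.
\]
Given $S$, the $\theta_j$ with $j\in S$ are independent standard Cauchy variables, and the others are zero.

\begin{rem}\mbox{}
\begin{itemize}
\item Condition $\boldsymbol{A_3}$ should be compared with Le Cam's equation. The minimax risk is governed by the smallest $r$ for which $\{\theta\in K:|A\theta|\le r\}$ can be \emph{covered} by $e^{r^2}$ balls of radius a fixed fraction of $r$; see \citet{Neykov} for convex sets. Condition $\boldsymbol{A_3}(r)$ holds if the same set lies in the \emph{symmetric convex hull} of at most $e^{r^2}$ points of the ball of radius $4r$: take $\mu$ uniform on these points. It is the fractional form of this enclosure property.
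\item The quantity $W$ is the Gaussian version of the offset complexity of \citet{LRS}, and is closely related to the fixed point of \citet{Chatterjee}. Least squares over $K$ has risk at most $4W(AK)$.
\item Since $\sup_x\{\xi x-x^2/2\}=\xi^2/2$, we have $W(A_tK)\le W(AK)+1/2$ for every $t$.
\item Under $\boldsymbol{A_4}$, the box $\square_h$ lies in $K$ whenever $h$ is a truncation of an element of $K$. The $\ell^p$ balls, and Sobolev and Besov balls in suitable coordinates, satisfy $\boldsymbol{A_4}$.
\end{itemize}
\end{rem}

\subsection{Results}

\subsubsection{Concentration and posterior loss}

The first theorem is a necessary and sufficient condition for stable contraction.

\begin{thm}\label{thm:exact}
Let $r\ge1$.
\begin{enumerate}
\item[(i)] If $\boldsymbol{A_3}(r)$ holds, there is a prior $\Pi$ such that $\Rc(\Pi,A_t,\theta_0)\le Cr^2$ for all $t$ and all $\theta_0\in K$.
\item[(ii)] If $\boldsymbol{A_3}(5r)$ fails, then for every prior $\Pi$ there are $t$ and $\theta_0\in K$ such that
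\begin{equation}\label{eq:miss}
\E_{\theta_0}\Pi\big(\theta:|A_t(\theta-\theta_0)|\le r\ \big|\ Y,Z\big)\le e^{-r^2}.
\end{equation}
\end{enumerate}
Consequently,
\[
1+B(A,K)\asymp V(A,K).
\]
\end{thm}
\begin{proof}
Parts (i) and (ii) are proved in the Appendix. Inequality \eqref{eq:miss} implies $\Rc(\Pi,A_t,\theta_0)\ge r^2/2$. So $\boldsymbol{A_3}(5r)$ holds whenever $r\ge1$ and $r^2>2B(A,K)$. With (i), this gives the last statement.
\end{proof}

The next theorem gives a lower bound that is easy to evaluate, and controls the size of the additional row.

\begin{thm}\label{thm:lower}
Let $r\ge1$ satisfy $600r^2\le W(AK)$, and let $m$ be the dimension of $AK$. For every prior $\Pi$, inequality \eqref{eq:miss} holds for some $\theta_0\in K$ and some linear combination $t$ of the rows of $A$ with $|t|\le\|A\|\sqrt m/r$.
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

\begin{rem}
The proofs of these two lower bounds do not use the fact that $\Pi(\cdot\mid Y)$ is a posterior distribution. It may be any Markov kernel, for instance an empirical Bayes, tempered or variational posterior. The loss is caused by a single application of Bayes' rule to the observation $Z$.
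\end{rem}

\subsubsection{Adaptation}

The prior in Theorem~\ref{thm:exact} is built from $A$ and $K$. The sieve prior uses neither.

\begin{thm}\label{thm:sieve}
For every experiment $A$, every $\theta_0\in\R^{\mathbb N}$, every $d\ge1$ and every $h\in\R^d$, the prior of $\boldsymbol{A_5}$ satisfies
\[
\Rc(\Pi^*,A,\theta_0)\le C\Big\{|A(\theta_0-h)|^2+\big(1+W(A\square_h)\big)\log\big(2+d+\|A\|+\|h\|_\infty\big)\Big\}.
\]
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

In the stable sense, it is therefore within a logarithm of every other prior.

\begin{cor}\label{cor:best}
Let $K\subset[-1,1]^d$ satisfy $\boldsymbol{A_4}$. For every $A$, with both suprema taken over $\theta_0\in K$ and $|t|\le\|A\|\sqrt d$,
\[
\sup\Rc(\Pi^*,A_t,\theta_0)\le C\log(2+d+\|A\|)\Big\{1+\inf_\Pi\sup\Rc(\Pi,A_t,\theta_0)\Big\}.
\]
\end{cor}
\begin{proof}
Theorem~\ref{thm:sieve} with $h=\theta_0$ bounds the left side by $C(1+W(AK))\log(2+d+\|A\|)$. If $W(AK)\ge600$, Theorem~\ref{thm:lower} bounds the infimum from below by $W(AK)/1200$.
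\end{proof}

We now let the whole experiment vary. For $1\le n\le\infty$, the \emph{price} of a prior that does not know the model is
\[
\Lambda_n(K)=\inf_\Pi\ \sup_{\|A\|^2\le n}\ \sup_{\theta_0\in K}\frac{\Rc(\Pi,A,\theta_0)}{1+R(A,K)} .
\]
The prior may still depend on $K$ and $n$. Define also
\[
D(K)=\sup\Big\{\E\sup_{\theta\in K}\ip g{A\theta}\ :\ \sup_{\theta\in K}|A\theta|\le1\Big\}.
\]
Up to constants, $D(K)^2$ is the largest dimension of an almost Euclidean linear image of $K$. We will not need this interpretation.

\begin{thm}\label{thm:price}
\mbox{}
\begin{enumerate}
\item[(i)] We have $D(K)\le C(1+\Lambda_\infty(K))$. If $\delta B_2^d\subset K\subset\R^d$, the same bound holds with $\Lambda_n(K)$ for every $n\ge2d/\delta^2$.
\item[(ii)] If $\{0\}\ne K\subset[-1,1]^d$ satisfies $\boldsymbol{A_4}$, then $\Lambda_n(K)\le CD(K)\log(1+n+d)$, and $\Pi^*$ achieves this bound.
\item[(iii)] The price $\Lambda_\infty(K)$ is finite if and only if $K$ is finite dimensional.
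\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $\sup_K|A\theta|\le1$ and $w=\E\sup_K\ip g{A\theta}$. Then $W(AK)\ge w-1/2$, and $R(A_t,K)\le2$ by \eqref{eq:plusone}. If $W(AK)\ge600$, Theorem~\ref{thm:lower} gives $\Lambda_\infty(K)\ge W(AK)/3600$. If $\delta B_2^d\subset K\subset\R^d$, we may delete the columns of $A$ beyond the $d$th. Then $\|A\|\le1/\delta$ and $\|A_t\|^2\le(1+d)/\delta^2$.

(ii) Lemma~\ref{lem:width} provides a subspace $E$ of dimension $m\le11R(A,K)$ such that $\dist(u,E)\le m+1$ on $AK$. Let $P$ be the projection onto $E^\perp$. Separating the components in $E$ and $E^\perp$ gives
\begin{equation}\label{eq:WD}
W(AK)\le\frac m2+\E\sup_{\theta\in K}\ip g{PA\theta}\le\frac m2+(m+1)D(K)\le CD(K)\big(1+R(A,K)\big),
\end{equation}
since $D(K)\ge\sqrt{2/\pi}$. Now apply Theorem~\ref{thm:sieve} with $h=\theta_0$.

(iii) Let $K$ be infinite dimensional. The seminorm $\|t\|_K=\max_K\ip t\theta$ then defines an infinite-dimensional normed space. By the theorem of \citet{Dvoretzky}, for every $d$ there are $t_1,\dots,t_d$ such that $|x|\le\|\sum_ix_it_i\|_K\le2|x|$ on $\R^d$. The matrix with these rows satisfies
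\begin{equation}\label{eq:dvo}
B_2^d\subset AK\subset2B_2^d .
\end{equation}
Hence $D(K)\ge c\sqrt d$ for every $d$, and (i) applies.

Conversely, let $K$ have dimension $m$. Identify its span with $\R^m$ and take the uniform prior on $K$. Let $\hat\theta$ minimize $\ell(\theta)=|Y-A\theta|^2/2$ over $K$. The field $(\theta-\hat\theta)e^{-\ell(\theta)}$ has nonnegative flux through the boundary of $K$. So the posterior mean of $\ip{\theta-\hat\theta}{\nabla\ell(\theta)}$ is at most $m$. By optimality of $\hat\theta$, this inner product is at least $|A(\theta-\hat\theta)|^2$. Moreover $\E|A(\hat\theta-\theta_0)|^2\le m$, because projection onto $AK$ is a contraction. Thus $\Rc\le4m$ for every $A$.
\end{proof}

\begin{rem}
Theorems~\ref{thm:exact} and~\ref{thm:lower} hold for all classes satisfying $\boldsymbol{A_2}$. Without $\boldsymbol{A_4}$, we do not know the best rates that one prior can achieve over all $A$ simultaneously.
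\end{rem}

\subsection{Examples}

\subsubsection{Regression over the $\ell^1$ ball}

On this class the sieve prior is nearly minimax for each design, and its logarithmic loss cannot be avoided.

\begin{prop}\label{prop:l1}
For every $A$ and every $\theta_0\in B_1^d$,
\[
\Rc(\Pi^*,A,\theta_0)\le C\big(1+R(A,B_1^d)\big)\log(2+d+\|A\|).
\]
Conversely, $\Lambda_n(B_1^d)\ge c\log d$ whenever $n\ge\log d\ge28$.
\end{prop}
\begin{proof}
Take $m$ and $P$ as in \eqref{eq:WD}. Then $W(A\square_{\theta_0})\le m/2+\sum_j|\theta_{0j}||PAe_j|\le 3m/2+1$, and Theorem~\ref{thm:sieve} applies.

For the converse, let $A=I_d$ and $r^2=(\log d)/28$. Given a prior, let $\mu$ be the measure of Lemma~\ref{lem:one}. Since $\sum_{j\le d}\theta_j^2\le4r^2$ on its support, some $j\le d$ satisfies $\mu(|\theta_j|\ge1/2)\le16r^2/d\le e^{-24r^2}$. The lemma gives \eqref{eq:miss} for $\theta_0=e_j$ and $t=2re_j$. Finally $R(A_t,B_1^d)\le2$ and $\|A_t\|^2=1+4r^2\le n$.
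\end{proof}

For $A=I_d$ and $K=B_1^d$, the three quantities $R$, $W$ and $V$ thus have the different orders $1$, $\sqrt{\log d}$ and $\log d$. The upper bound on $V$ comes from the uniform measure on $e_1,\dots,e_d$.

\subsubsection{Regression over $\ell^p$ balls}

For $1<p\le\infty$, and with constants depending on $p$, we have $D(B_p^d)\asymp d^{\min(1/2,\,1-1/p)}$. The lower bound is obtained with a multiple of $I_d$. For the upper bound, $D(K)\le\sqrt d$ for every $K\subset\R^d$. If $p\le2$, $1/p+1/q=1$ and all $|Ae_j|\le1$, we also have $\E\sup_{B_p^d}\ip g{A\theta}\le C\sqrt q\,d^{1/q}$. By Theorem~\ref{thm:price}, for $n\ge2d^2$ and $d$ large,
\[
c\,d^{\min(1/2,\,1-1/p)}\le\Lambda_n(B_p^d)\le C\,d^{\min(1/2,\,1-1/p)}\log n .
\]
So $p=1$ is the only case in which the price is not polynomial in the dimension.

\subsubsection{Spiked design}

One might hope that the loss comes only from the spread of the posterior, and that the posterior mean escapes it. It does not. Take $K=B_2^d$ and $A=I_d$, so that $A_t$ has the spiked Gram matrix $I_d+tt^\top$. The minimax risk is at most $2$ for every $t$.

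\begin{prop}\label{prop:spike}
For $A=I_d$ and $d$ larger than a universal constant,
\[
\inf_\Pi\sup_{t\in\R^d}\sup_{\theta_0\in B_2^d}\Rc(\Pi,A_t,\theta_0)\asymp d^{1/2},
\qquad
\inf_\Pi\sup_{t\in\R^d}\sup_{\theta_0\in B_2^d}\Mc(\Pi,A_t,\theta_0)\asymp d^{1/3}.
\]
\end{prop}
\begin{proof}
See the Appendix.
\end{proof}

Apply this to the law of $A\theta$ under the prior, with $A$ as in \eqref{eq:dvo} and with additional rows $A^\top s$, $s\in\R^d$. The minimax risk is then at most $5$. Hence Theorem~\ref{thm:price}(iii) remains true when $\Rc$ is replaced by $\Mc$.

\section{Application to the white noise model}\label{sec:wn}

Let $\theta$ be the sequence of coefficients of a function in an orthonormal basis. We say that a class $K$ satisfying $\boldsymbol{A_4}$ has \emph{smoothness} $\beta>0$ if, for some $L_1,L_2>0$ and all $d\ge1$:
\begin{itemize}
\item every $\theta\in K$ satisfies $\sum_{j\ge d}\theta_j^2\le L_1d^{-2\beta}$;
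\item $K$ contains every sequence supported in $\{d+1,\dots,2d\}$ with entries bounded by $L_2d^{-\beta-1/2}$.
\end{itemize}
The Sobolev ball $\{\sum_jj^{2\beta}\theta_j^2\le L_0\}$ and the H\"older-type box $\{|\theta_j|\le L_0j^{-\beta-1/2}\}$ are examples. In this section, constants may depend on $\beta$, $L_1$ and $L_2$. We will use the inequality
\begin{equation}\label{eq:box}
W([-b,b]^d)\ge d\min(b,1)/4,
\end{equation}
obtained by taking $u_j=\min(b,1)\operatorname{sign}(g_j)$.

\subsection{Adaptation with one more observation}

We observe the first $n$ coefficients in white noise of level $n^{-1/2}$, so that $A=\sqrt n\,I_n$. By truncation and \eqref{eq:plusone}, $R(A_t,K)\le Cn^{1/(2\beta+1)}$ for every $t$. Dividing by $n$ gives the usual rate $n^{-2\beta/(2\beta+1)}$.

\begin{prop}\label{prop:wn}
Let $K$ have smoothness $\beta\ne1/2$. Put $\gamma=1/(2\beta+1)$ if $\beta>1/2$, and $\gamma=1-\beta$ if $\beta<1/2$. For $n$ large, with both suprema taken over $\theta_0\in K$ and $t\in\R^n$ with $|t|\le n$,
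\[
c\,n^{\gamma}\le\inf_\Pi\sup\Rc(\Pi,A_t,\theta_0)\le\sup\Rc(\Pi^*,A_t,\theta_0)\le Cn^{\gamma}\log n .
\]
\end{prop}
\begin{proof}
If $2d\le n$, the set $AK$ contains a $d$-dimensional cube of half-side $L_2\sqrt n\,d^{-\beta-1/2}$. Take $d=\lfloor n^{1/(2\beta+1)}\rfloor$ if $\beta>1/2$, and $d=\lfloor n/2\rfloor$ otherwise. Then \eqref{eq:box} gives $W(AK)\ge cn^\gamma$, and Theorem~\ref{thm:lower} gives the lower bound.

Let $h$ be the truncation of $\theta_0$ at $n$. We have $A_t(\theta_0-h)=0$ and
\[
W(A_t\square_h)\le\frac12+\sum_{j\le n}\min\Big(\frac12,\sqrt n|h_j|\Big),
\qquad
\sum_{d\le j<2d}|h_j|\le\sqrt{L_1}\,d^{1/2-\beta}.
\]
Summing over dyadic blocks gives $W(A_t\square_h)\le Cn^\gamma$. Now apply Theorem~\ref{thm:sieve}.
\end{proof}

\begin{rem}
For $\beta>1/2$, the range considered by \citet{AGR}, the sieve prior is adaptive up to a logarithm and remains so after the additional observation. For $\beta<1/2$, no prior has a stable squared rate better than $n^{-\beta}$. This is polynomially slower than the minimax rate, and it is the rate found by \citet{BM} for minimum contrast estimators on H\"older classes.
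\end{rem}

\subsection{Lower bound over all experiments}

When the whole experiment may vary, the price is polynomial at every smoothness.

\begin{prop}\label{prop:all}
Let $K$ have smoothness $\beta>0$. For $n$ large,
\[
c\,n^{1/(4\beta+1)}\le\Lambda_n(K)\le C\,n^{1/(4\beta+1)}\log n .
\]
The prior $\Pi^*$ achieves the upper bound for all $\beta$ simultaneously.
\end{prop}
\begin{proof}
Let $A\theta=d^\beta(\theta_{d+1},\dots,\theta_{2d})$. Then $|A\theta|^2\le L_1$ on $K$, so $R(A_t,K)\le L_1+1$. By \eqref{eq:box}, $W(AK)\ge c\sqrt d$. For $d$ large, Theorem~\ref{thm:lower} gives, for every prior, a posterior risk of at least $c\sqrt d$ in an experiment with $\|A_t\|^2\le Cd^{2\beta+1/2}$. Choose $d=\lfloor c\,n^{2/(4\beta+1)}\rfloor$ with $c$ small enough.

For the upper bound, let $\|A\|^2\le n$ and $d=\lceil n^{2/(4\beta+1)}\rceil$, and let $h$ be the truncation of $\theta_0$ at $d$. Then $|A(\theta_0-h)|^2\le L_1nd^{-2\beta}\le L_1\sqrt d$. Inequality \eqref{eq:WD}, applied to $K\cap\R^d$, gives $W(A\square_h)\le C\sqrt d\,(1+R(A,K))$. Theorem~\ref{thm:sieve} completes the proof.
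\end{proof}

\appendix
\section{Appendix}

\subsection{Five technical lemmas}

We use two standard facts. First, if $f$ is $L$-Lipschitz, then $\operatorname{Var}f(g)\le L^2$ and $\E e^{f(g)-\E f(g)}\le e^{L^2/2}$. Second, for probability measures $Q$ and $\Pi$,
\begin{equation}\label{eq:DV}
\int f\,dQ\le\KL(Q,\Pi)+\log\int e^f\,d\Pi ,
\end{equation}
with equality when $dQ\propto e^fd\Pi$.

The first lemma says that one observation can only move the posterior to a place which already carried some mass, on average, under pure noise.

\begin{lem}\label{lem:one}
Given $A$, a prior $\Pi$ and $r\ge1$, there is a probability measure $\mu$ carried by $G=\{\theta:|A\theta|\le2r\}$ with the following property. Whenever $|A\theta_0|\le r$ and $\ip t{\theta_0}=2r$,
\[
\E_{\theta_0}\Pi\big(|A_t(\theta-\theta_0)|\le r\ \big|\ Y,Z\big)\le e^{2r^2}\mu\big(|\ip t\theta|\ge r\big)^{1/8}.
\]
In particular, \eqref{eq:miss} holds if $\mu(|\ip t\theta|\ge r)\le e^{-24r^2}$.
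\end{lem}
\begin{proof}
Let $\Pi_y$ be the posterior given $Y=y$. Let $\Pi_y^G$ be $\Pi_y$ conditioned on $G$, or the point mass at $0$ if $\Pi_y(G)=0$. Set $\mu=\E\,\Pi_g^G$.

Fix $\theta_0$ and $t$. Put $T=\{\theta:|\ip t\theta|\ge r\}$ and $q(y)=\Pi^G_y(T)$, and let $p$ be the posterior probability in the statement. The ball $\{|A_t(\theta-\theta_0)|\le r\}$ lies in $G\cap T$. So $p=0$ if $\Pi_Y(G)=0$. Otherwise $p$ is at most the probability of $T$ given $Y$, $Z$ and $\theta\in G$.

We have $Z=2r+\xi$. The likelihood factor $\exp\{-(Z-\ip t\theta)^2/2\}$ is at most $1$ on $T$, and at least $e^{-x}$ outside $T$, where $x=\xi^2+9r^2$. Therefore
\[
p\le\frac{q(Y)}{q(Y)+(1-q(Y))e^{-x}}\le q(Y)e^x .
\]
Since $p\le1$, we also have $p\le q(Y)^{1/8}e^{x/8}$.

The likelihood ratio of $\Nc(A\theta_0,I)$ with respect to $\Nc(0,I)$ has second moment $e^{|A\theta_0|^2}\le e^{r^2}$. The Cauchy--Schwarz and Jensen inequalities give
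\[
\E_{\theta_0}q(Y)^{1/8}\le e^{r^2/2}\big(\E\,q(g)^{1/4}\big)^{1/2}\le e^{r^2/2}\mu(T)^{1/8}.
\]
Finally, $\xi$ is independent of $Y$, and $\E e^{x/8}=(4/3)^{1/2}e^{9r^2/8}\le e^{3r^2/2}$.
\end{proof}

The second lemma is a variant of the usual resolvability bound; see \citet{Zhang}.

\begin{lem}\label{lem:risk}
With $u=A(\theta-\theta_0)$, and for every probability measure $Q$,
\[
\frac18\Rc(\Pi,A,\theta_0)\le\E\log\int e^{\ip gu-3|u|^2/8}\,d\Pi+\Big\{\frac12\int|u|^2\,dQ+\KL(Q,\Pi)\Big\}.
\]
\end{lem}
\begin{proof}
By Jensen's inequality,
\[
\frac18\int|u|^2\,d\Pi(\theta\mid Y)\le\log\int e^{\ip gu-3|u|^2/8}\,d\Pi-\log\int e^{\ip gu-|u|^2/2}\,d\Pi .
\]
We may assume that the term in braces is finite. Bound the last logarithm from below by \eqref{eq:DV}, and take expectations.
\end{proof}

\begin{lem}\label{lem:W}
Let $U\subset\R^N$ be compact, convex and symmetric.
\begin{enumerate}
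\item[(a)] For $s\ge1$, we have $W(sU)\le sW(U)$.
\item[(b)] Let $F\subset U$ be $\delta$-separated, where $\delta>0$ and $\delta^2\ge16W(U)$. Let $E_u$ be the set of points strictly closer to $u$ than to every other point of $F$. Then $\p(u+g\in E_u)\ge1/2$ for all $u\in F$. Moreover $\sum_{u\in F}e^{-|u-u_0|^2}\le4$ for every $u_0\in\R^N$.
\item[(c)] With $X_r=\max\{\ip gu:u\in U,\ |u|\le r\}$, we have $W(U)\le r^2/2+\E X_r^2/(2r^2)$.
\item[(d)] If $r\ge1$ and $\boldsymbol{A_3}(r)$ holds, then $W(AK)\le44r^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Use $s\ip gu-s^2|u|^2/2\le s(\ip gu-|u|^2/2)$.

(b) If $u+g\notin E_u$, there is $v=u'-u$ with $u'\in F$, $|v|\ge\delta$ and $\ip gv\ge|v|^2/2$. Then $v/2\in U$ and $\ip g{v/2}-|v/2|^2/2\ge\delta^2/8$. By Markov's inequality, this has probability at most $8W(U)/\delta^2\le1/2$. The Cauchy--Schwarz inequality then gives $1/4\le e^{|u-u_0|^2}\,\p(u_0+g\in E_u)$, and the sets $E_u$ are disjoint.

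(c) If $|u|\le r$, then $\ip gu\le X_r\le r^2/2+X_r^2/(2r^2)$. If $|u|>r$, then $\ip gu-|u|^2/2\le X_r|u|/r-|u|^2/2\le X_r^2/(2r^2)$.

(d) For $U=AK$, we have $X_r=h_r(A^\top g)$. So $\boldsymbol{A_3}(r)$ implies
\[
e^{-r^2}\,\E\,e^{X_r^2/(64r^2)}\le\int\E\,e^{\ip g{A\theta}^2/(64r^2)}\,d\mu(\theta)\le\sqrt2 .
\]
By Jensen's inequality, $\E X_r^2\le87r^4$. Now apply (c).
\end{proof}

The next lemma turns Gaussian complexity into sparse approximation. Its proof uses the Wills functional \citep{Vitale}, volume sampling \citep{DRVW} and Maurey's argument \citep{Pisier}. The estimates in its first step are close to those of \citet{Mourtada}, and the formula in its second step is classical.

\begin{lem}\label{lem:zono}
Let $b_1,\dots,b_d\in\R^N$ and $U=\sum_j[-b_j,b_j]$. There is $x\in\R^d$ such that $\|x\|_\infty\le Cd^{3/2}$ and
\[
\#\{j:x_j\ne0\}+\Big|\sum_j(x_j-1)b_j\Big|^2\le C\big(1+W(U)\big).
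\]
\end{lem}
\begin{proof}
Let $\varphi_N$ be the standard Gaussian density on $\R^N$. For a compact set $U$, put
\[
\Sc(U)=\int\sup_{u\in U}\varphi_N(y-u)\,dy=\E\exp\sup_{u\in U}\Big\{\ip gu-\frac12|u|^2\Big\}.
\]
This functional is translation invariant, monotone, and subadditive under unions.

\emph{Step 1: doubling.} Let $U\ne\{0\}$ be convex and symmetric, let $\delta^2=16W(U)$, and let $F$ be a maximal $\delta$-separated subset of $U$. Lemma~\ref{lem:W}(b) gives $\Sc(U)\ge\#F/2$. The set $2U$ is covered by $\#F$ translates of $U'=4U\cap2\delta B_2^N$. Gaussian concentration and Lemma~\ref{lem:W}(a) give $\Sc(U')\le\exp\{W(4U)+2\delta^2\}\le e^{36W(U)}$. Hence
\begin{equation}\label{eq:doubling}
\Sc(2U)\le2e^{36W(U)}\Sc(U).
\end{equation}

\emph{Step 2: zonotopes.} Put $\kappa=\sqrt{2/\pi}$. Let $v(S)$ be the $\#S$-dimensional volume of the parallelepiped spanned by $(b_j)_{j\in S}$, with $v(\emptyset)=1$. Then
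\begin{equation}\label{eq:zono}
\Sc\Big(\sum_j[-b_j,b_j]\Big)=\sum_{S\subset\{1,\dots,d\}}\kappa^{\#S}v(S).
\end{equation}
Indeed, for convex $U$, the integrand defining $\Sc(U)$ is log-concave. Adding a segment $[-b,b]$ to $U$ inserts, on each line parallel to $b$, a plateau of length $2|b|$ at the maximum. Thus $\Sc(U+[-b,b])=\Sc(U)+\kappa|b|\Sc(PU)$, where $P$ is the projection onto $b^\perp$. Formula \eqref{eq:zono} follows by induction on $d$.

\emph{Step 3: volume sampling.} Let $U$ now be the zonotope of the statement, assumed different from $\{0\}$. Draw $S$ with probability proportional to $\kappa^{\#S}v(S)$. By Jensen's inequality, \eqref{eq:zono} and \eqref{eq:doubling},
\[
2^{\E\#S}\le\E\,2^{\#S}=\Sc(2U)/\Sc(U)\le2e^{36W(U)} .
\]
Let $P_S$ be the projection onto the orthogonal complement of $(b_j)_{j\in S}$, and put $\Delta_S=\sum_j|P_Sb_j|$. Since $v(S)|P_Sb_j|=v(S\cup\{j\})$ for $j\notin S$, we have $\E\Delta_S=\E\#S/\kappa$. So some set $S$ satisfies $\#S+\Delta_S\le C(1+W(U))$.

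\emph{Step 4: sparsification.} Fix this $S$, and let $z=\sum_jb_j$. If $\Delta_S>0$, draw $\lceil\Delta_S\rceil$ independent indices with probabilities $|P_Sb_j|/\Delta_S$, and average the vectors $\Delta_SP_Sb_j/|P_Sb_j|$. The average has mean $P_Sz$ and total variance at most $\Delta_S$. So, whether or not $\Delta_S>0$, some combination of at most $\#S+\Delta_S+1$ of the $b_j$ lies within distance $\sqrt{\Delta_S}$ of $z$.

To bound the coefficients as well, apply Steps 3 and 4 to the vectors $\tilde b_j=(b_j,e_j/d)\in\R^{N+d}$. Their zonotope $\tilde U$ satisfies $W(\tilde U)\le W(U)+1$, and $W(\tilde U)\le d/2$ because it has dimension $d$. We obtain $x$ with at most $C(1+W(\tilde U))$ nonzero entries and
\[
\Big|\sum_j(x_j-1)b_j\Big|^2+d^{-2}\sum_j(x_j-1)^2\le C\big(1+W(\tilde U)\big).
\]
Both claims follow.
\end{proof}

The last lemma uses a volume argument similar to that of \citet{LS}.

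\begin{lem}\label{lem:width}
There is a subspace $E$ of dimension $m\le11R(A,K)$ such that $\dist(u,E)\le m+1$ for all $u\in AK$.
\end{lem}
\begin{proof}
Choose $m\ge0$ and $u_1,\dots,u_m\in AK$ to maximize the volume of the parallelepiped that they span, divided by $m!$. The value for $m=0$ is $1$. Let $E$ be their span. Adding a point cannot increase the ratio, so $\dist(u,E)\le m+1$ on $AK$.

Suppose that $m\ge1$. Removing a point cannot increase the ratio either, so each $u_i$ is at distance at least $m$ from the span of the others. The matrix $H$ with columns $u_i/m$ therefore satisfies $\tr(H^\top H)^{-1}\le m$. Also $H[-1,1]^m\subset AK$.

Give $x\in[-1,1]^m$ the density $\prod_i\cos^2(\pi x_i/2)$, whose Fisher information is $\pi^2I_m$. The van Trees inequality \citep{GL} states that the error matrix of any estimator of $x$ from $Hx+g$ dominates $(H^\top H+\pi^2I_m)^{-1}$. If $\sigma_i$ are the singular values of $H$, it follows that
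\[
R(A,K)\ge\sum_{i\le m}\frac1{1+\pi^2\sigma_i^{-2}}\ge\frac m{1+\pi^2},
\]
by convexity and $\sum_i\sigma_i^{-2}\le m$.
\end{proof}

\subsection{Theorem \ref{thm:exact}}

\begin{proof}[Proof of part (ii)]
Let $\mu$ be given by Lemma~\ref{lem:one}. The law of $10\theta$ under $\mu$ is carried by $\{|A\theta|\le20r\}$. Since $\boldsymbol{A_3}(5r)$ fails, there is $t$ such that
\[
\mu\big(10|\ip t\theta|\ge h_{5r}(t)\big)<e^{-25r^2}.
\]
This forces $h_{5r}(t)>0$. By convexity, $h_{5r}(t)\le5h_r(t)$. Rescale $t$ so that $h_r(t)=2r$, and let $\theta_0\in K$ attain this maximum. Then $h_{5r}(t)\le10r$, so $\mu(|\ip t\theta|\ge r)<e^{-25r^2}$. Lemma~\ref{lem:one} gives \eqref{eq:miss}.
\end{proof}

\begin{proof}[Proof of part (i)]
\emph{The prior.} Put $k=r^2$, and let $\mu$ be given by $\boldsymbol{A_3}(r)$. Choose numbers $M_j$ with $\mu(|\theta_j|>M_j)\le2^{-j-1}e^{-k}$, and move the mass outside $\prod_j[-M_j,M_j]$ to the origin. The new measure, still denoted $\mu$, is carried by $\{|A\theta|\le4r\}$. It has a second moment matrix $\Sigma$ with finite entries, and
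\[
\mu\big(|\ip t\theta|\ge h_r(t)\big)\ge e^{-k}/2\qquad\text{for every }t .
\]
Let $\theta^1,\dots,\theta^M$ be a maximal subset of $K$ with $|A(\theta^i-\theta^j)|\ge65r$ for $i\ne j$. Put $\varepsilon^2=1/(448k)$. The prior $\Pi$ is the law of $\theta^I+\eta$, where $I$ is uniform on $\{1,\dots,M\}$ and independent of $(\zeta,\eta)$, and
\[
\zeta\sim\mu,\qquad \eta\mid\zeta\sim\Nc(0,\Gamma_\zeta),\qquad\Gamma_\zeta=\varepsilon^2(\Sigma+\zeta\zeta^\top).
\]
Note that $\tr(A\Gamma_\zeta A^\top)\le32k\varepsilon^2=1/14$.

Fix $t$ and $\theta_0\in K$. Only finitely many coordinates are involved from now on. Write
\[
h=h_r(t),\qquad\sigma^2=\varepsilon^2t^\top\Sigma t,\qquad u_i=A(\theta^i-\theta_0),\qquad a_i=\ip t{\theta_0-\theta^i}.
\]
For $\theta=\theta^i+\eta$, we have $A_t(\theta-\theta_0)=(u_i+v,x)$, with $v=A\eta$ and $x=\ip t\eta-a_i$. We bound the two terms of Lemma~\ref{lem:risk} for the experiment $A_t$.

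\emph{The first term.} We have $\frac38|u_i+v|^2\ge\frac13|u_i|^2-3|v|^2$ and $\xi x-\frac38x^2\le2\xi^2-\frac14x^2$. So the integral is at most
\[
\frac{e^{T+2\xi^2}}M\sum_ie^{-|u_i|^2/6}J_i,\qquad
T=\max_i\Big\{\ip g{u_i}-\frac{|u_i|^2}6\Big\},\qquad
J_i=\E_\eta\,e^{\ip gv+3|v|^2-x^2/4}.
\]
Since $u_i/3\in AK$, Lemma~\ref{lem:W}(d) gives $\E T\le3W(AK)\le132k$. The points $A\theta^i/\sqrt6$ lie in $AK$, and their squared distances are at least $65^2k/6\ge16W(AK)$. So Lemma~\ref{lem:W}(b) gives $\sum_ie^{-|u_i|^2/6}\le4$.

Next, $\E J_i=\E_\eta\exp\{7|A\eta|^2/2-x^2/4\}$. Given $\zeta$, the factor $e^{7|A\eta|^2/2}$ has expectation at most $(1-7\tr A\Gamma_\zeta A^\top)^{-1/2}\le\sqrt2$. Reweighting $\Nc(0,\Gamma_\zeta)$ by this factor gives a centred Gaussian law with a larger covariance. Under that law, $\ip t\eta$ has variance at least $\sigma^2$, so $e^{-x^2/4}$ has expectation at most $(1+\sigma^2/2)^{-1/2}$. Hence $\E J_i\le2(1+\sigma^2)^{-1/2}$. By Jensen's inequality, the first term is at most
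\begin{equation}\label{eq:first}
-\log M-\tfrac12\log(1+\sigma^2)+Ck .
\end{equation}

\emph{The second term.} By maximality, some index $i$ satisfies $|u_i|\le65r$. Then $(\theta_0-\theta^i)/65$ belongs to $K\cap\{|A\theta|\le r\}$, so $|a_i|\le65h$. By Markov's inequality, the set
\[
\Omega=\big\{\zeta:\ h^2\le\ip t\zeta^2\le4e^k\,t^\top\Sigma t\big\}
\]
satisfies $\mu(\Omega)\ge e^{-k}/4$. For $\zeta\in\Omega$, the variance $s^2=t^\top\Gamma_\zeta t$ satisfies $\varepsilon^2h^2\le s^2\le5e^k\sigma^2$. In particular, $a_i^2/(1+s^2)\le Ck$.

Let $Q$ be the law of $\theta^i+\eta$, where $\zeta\sim\mu(\cdot\mid\Omega)$ and, given $\zeta$, the law $Q_\zeta$ of $\eta$ is $\Nc(0,\Gamma_\zeta)$ reweighted by $e^{-x^2/2}$. The equality case of \eqref{eq:DV} gives
\[
\frac12\int x^2\,dQ_\zeta+\KL\big(Q_\zeta,\Nc(0,\Gamma_\zeta)\big)=\frac12\log(1+s^2)+\frac{a_i^2}{2(1+s^2)}\le\frac12\log(1+\sigma^2)+Ck .
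\]
The law $Q_\zeta$ is Gaussian, with mean $a_i\Gamma_\zeta t/(1+s^2)$ and covariance at most $\Gamma_\zeta$. Since $|A\Gamma_\zeta t|^2\le s^2\tr(A\Gamma_\zeta A^\top)$, we get $\int|A\eta|^2dQ_\zeta\le Ck$.

The divergence $\KL(Q,\Pi)$ is at most the divergence between the two joint laws of $(I,\zeta,\eta)$. The choices of $I$ and $\zeta$ contribute $\log M-\log\mu(\Omega)$ to the latter. So the second term is at most
\[
\log M+\tfrac12\log(1+\sigma^2)+Ck .
\]
Adding \eqref{eq:first}, the terms in $M$ and $\sigma$ cancel. Hence $\Rc(\Pi,A_t,\theta_0)\le Ck$.
\end{proof}

\subsection{Theorem \ref{thm:lower}}

\begin{proof}
Let $\mu$ be given by Lemma~\ref{lem:one}. Let $H$ be a standard Gaussian vector in the span of $AK$, and put
\[
t=\frac{A^\top H}{16r},\qquad X=\max\{\ip H{A\theta}:\theta\in K,\ |A\theta|\le r\}.
\]
We show that each of three events has probability at least $3/4$.

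First, Lemma~\ref{lem:W}(c) and $\operatorname{Var}X\le r^2$ give
\[
(\E X)^2\ge2r^2W(AK)-2r^4\ge(34r^2)^2 .
\]
By Chebyshev's inequality, $X\ge32r^2$ with probability at least $3/4$.

Second, for $|A\theta|\le2r$, the variable $\ip t\theta$ is centred Gaussian with variance at most $1/64$. Hence $\E\,\mu(|\ip t\theta|\ge r)\le2e^{-32r^2}$. By Markov's inequality, $\mu(|\ip t\theta|\ge r)\le8e^{-32r^2}\le e^{-24r^2}$ with probability at least $3/4$.

Third, $|H|^2\le4m$ with probability at least $3/4$.

Fix a value of $H$ for which all three events occur. Then $|t|\le\|A\|\sqrt m/r$. Scaling down a maximizer in the definition of $X$ gives $\theta_0\in K$ with $|A\theta_0|\le r$ and $\ip H{A\theta_0}=32r^2$, that is, $\ip t{\theta_0}=2r$. Lemma~\ref{lem:one} gives \eqref{eq:miss}.
\end{proof}

\subsection{Theorem \ref{thm:sieve}}

\begin{proof}
We again bound the two terms of Lemma~\ref{lem:risk}.

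Let $P_S$ be the projection onto the span of $A\theta_0$ and $(Ae_j)_{j\in S}$, whose dimension is at most $\#S+1$. If $\theta$ is supported in $S$, then $\ip gu-\frac38|u|^2\le\frac23|P_Sg|^2$. By subadditivity of the square root and Jensen's inequality, the first term is at most
\[
2\log\sum_S\sqrt{\pi(S)}\,\E e^{|P_Sg|^2/3}
\le2\log\Big\{\sqrt3\prod_{j\ge1}\Big(1+\frac{\sqrt3}{(j+1)^2}\Big)\Big\}\le C .
\]

Put $k=1+W(A\square_h)$ and $L=\log(2+d+\|A\|+\|h\|_\infty)$. Apply Lemma~\ref{lem:zono} to $b_j=h_jAe_j$, and set $\theta^*_j=x_jh_j$. The vector $\theta^*$ is supported in a set $S\subset\{1,\dots,d\}$, and
\[
\#S\le Ck,\qquad|A(\theta^*-h)|^2\le Ck,\qquad\|\theta^*\|_\infty\le Cd^{3/2}\|h\|_\infty .
\]
Let $\delta=1/(1+\|A\|)$. Under $Q$, let the $\theta_j$ with $j\in S$ be independent and uniform on $[\theta_j^*-\delta,\theta^*_j+\delta]$, and let the others be zero. Then
\[
\int|u|^2\,dQ\le|A(\theta^*-\theta_0)|^2+\#S\le2|A(\theta_0-h)|^2+Ck .
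\]
The normalizing constant of $\pi$ is at most $2$. On the intervals above, the Cauchy density is at least $c(2+\|\theta^*\|_\infty)^{-2}$. Hence
\[
\KL(Q,\Pi^*)\le\log2+\#S\,\Big\{4\log(d+1)+\log\frac{C(2+\|\theta^*\|_\infty)^2}{\delta}\Big\}\le CkL .
\]
Lemma~\ref{lem:risk} completes the proof.
\end{proof}

\subsection{Proposition \ref{prop:spike}}

\begin{proof}
\emph{Upper bounds.} Take $\Pi=\Nc(0,\tau^2I_d)$. The matrix $I_d+tt^\top$ has eigenvalues $\lambda_1=1+|t|^2$ and $\lambda_2=\dots=\lambda_d=1$. Put $s_j=\tau^2\lambda_j/(1+\tau^2\lambda_j)$. In an eigenbasis,
\[
\Mc=\sum_j\frac{\lambda_j\theta_{0j}^2}{(1+\tau^2\lambda_j)^2}+\sum_js_j^2\le\frac1{4\tau^2}+1+d\tau^4,
\qquad
\Rc=\Mc+\sum_js_j\le\Mc+1+d\tau^2 .
\]
Choose $\tau^2=d^{-1/3}$ for $\Mc$, and $\tau^2=d^{-1/2}$ for $\Rc$.

\emph{Lower bound for $\Rc$.} This follows from Theorem~\ref{thm:lower}, since $W(B_2^d)\ge\E|g|-1/2$.

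\emph{Lower bound for $\Mc$.} We may regard $\Pi$ as a prior on $\R^d$. Suppose that $\Mc(\Pi,A_t,\theta_0)\le b$ for all $t\in\R^d$ and $\theta_0\in B_2^d$, where $1\le b\le d$. It suffices to show that $b\ge cd^{1/3}$.

Let $v$ be uniform on $\{\pm d^{-1/2}\}^d$. Take $\theta_0=v$ and $t=wv$, where $w=4\sqrt b$. Then $Y=v+g$ and $Z=w+\xi$. Let $\nu_0$ be the posterior given $Y$, which is also the posterior in the experiment with $t=0$. Let $\nu$ be the posterior given $(Y,Z)$, and let $m$ be its mean.

For fixed $v$ and $Z$, the Jacobian of $m$ with respect to $Y$ is the covariance matrix of $\nu$. Gaussian integration by parts gives
\[
\E\tr\operatorname{Cov}(\nu)=\E\ip{m-v}g\le\sqrt{bd}.
\]
This is justified by a smooth cutoff, because the trace is nonnegative and $\E|m-v|^2\le b$. The same argument applies to $\nu_0$. So both $\E\int|\theta|^2d\nu$ and $\E\int|\theta|^2d\nu_0$ are at most
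\[
\sqrt{bd}+(1+\sqrt b)^2\le M:=5\sqrt{bd}.
\]

The event $\Ec=\{|Y|^2\le200d\}$ has probability at least $0.99$. The last coordinate of the loss gives $\E(\ip vm-1)^2\le b/w^2=1/16$. Therefore
\begin{equation}\label{eq:corr}
\E\big[1_\Ec\ip vm\big]\ge0.99-0.25\ge0.7 .
\end{equation}

We now bound this correlation from above. Given $Y$, the coordinates of $v$ are independent, with means $\bar v_i=d^{-1/2}\tanh(Y_i/\sqrt d)$. On $\Ec$, we have $|\bar v|^2\le200/d$, and hence $\E[\ip v\theta^2\mid Y]\le201|\theta|^2/d$ for each fixed $\theta$. By Bayes' rule and Jensen's inequality,
\[
\KL(\nu,\nu_0)\le\frac12\int(Z-\ip t\theta)^2\,d\nu_0\le Z^2+w^2\int\ip v\theta^2\,d\nu_0 .
\]
It follows that
\[
I:=\E\big[1_\Ec\KL(\nu,\nu_0)\big]\le w^2+1+201w^2M/d\le Cb .
\]

For $\lambda>0$, let $f(\theta)=\lambda\ip{v-\bar v}\theta-\lambda^2|\theta|^2/(2d)$. Hoeffding's lemma gives $\E[e^{f(\theta)}\mid Y]\le1$ for each $\theta$. As $\nu_0$ depends only on $Y$, we get $\E[\log\int e^fd\nu_0\mid Y]\le0$. Apply \eqref{eq:DV} to $\nu$ and $\nu_0$, multiply by $1_\Ec$ and take expectations:
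\[
\E\big[1_\Ec\ip{v-\bar v}m\big]\le\inf_{\lambda>0}\Big\{\frac I\lambda+\frac{\lambda M}{2d}\Big\}=\sqrt{2IM/d}.
\]
Also $\E[1_\Ec\ip{\bar v}m]\le\sqrt{200M/d}$. Together with \eqref{eq:corr}, these bounds give
\[
0.7\le C\sqrt{bM/d}\le C\,(b^3/d)^{1/4},
\]
and so $b\ge cd^{1/3}$.
\end{proof}

\end{document}
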